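\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\T{\mathsf T}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cV{\mathcal V}
\def\TV{\operatorname{TV}}
\title{Basis selection and universal discretization of $L_p$ norms along one sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every real $N$-dimensional space satisfying a Nikol'skii inequality with constant $K$, we construct one orthonormal basis and one infinite sequence of points. For all $0<p\le2$, $0<\epsilon<1$ and $v\le N/2$ (all $v\le N$ if $p=2$), every initial segment of length at least $C_pK\epsilon^{-2}v\log(eN/v)$ discretizes the $L_p$ norm of all $v$-term combinations, with equal weights and accuracy $\epsilon$. For $p>2$, the same basis needs $O((v\log(eN/v))^{p/2})$ points. This order is optimal for $v\ge N^{2/p+\delta}$, whereas for $2\le v\le N^{2/p-\delta}$ the optimal order is $v^{p/2}\log(eN/v)$.
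\end{abstract}

\section{Introduction}

This paper concerns the number of samples needed to discretize integral norms of sparse expansions when the orthonormal basis may be chosen freely.

Let $(\Omega,\mu)$ be a probability space, and write $\|f\|_p^p=\int_\Omega|f|^p\,d\mu$ for $0<p<\infty$. Let $X_N$, $N\ge2$, be a real $N$-dimensional subspace of $L_2(\mu)$ consisting of everywhere defined functions. We assume that, for some $K\ge1$,
\begin{equation}\label{Nik}
 \sup_{x\in\Omega}|f(x)|\le\sqrt{KN}\,\|f\|_2,\qquad f\in X_N.
\end{equation}
For a basis $\cD_N$ of $X_N$, let $\Sigma_v(\cD_N)$ be the set of linear combinations of at most $v$ of its elements. Put
\[
 t_v:=v\log(eN/v),\qquad\text{so that}\quad\log(eN)\le t_v\le N\quad(1\le v\le N).
\]
We look for points, not necessarily distinct, such that
\begin{equation}\label{disc}
 (1-\epsilon)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\epsilon)\|f\|_p^p,
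 \qquad f\in\Sigma_v(\cD_N).
\end{equation}

Dai, Ran, and Temlyakov \cite[Theorem~1.1]{DRT} treated $p=2$. For each $\epsilon\in(0,1)$ they found an orthonormal basis for which \eqref{disc} holds, for every $v$, with $m\le CK\epsilon^{-2}t_v$. Their basis depends on $\epsilon$, and their points depend on $\epsilon$ and $v$. Our main result removes these dependences and treats all $p\le2$ at once.

\begin{Theorem}\label{T1}
Assume \eqref{Nik}. There exist an orthonormal basis $\cD_N$ of $X_N$ and an infinite sequence $\xi^1,\xi^2,\ldots\in\Omega$ such that, for all $0<p\le2$, $1\le v\le N$, $m\ge Kt_v$, and $f\in\Sigma_v(\cD_N)$,
\begin{equation}\label{main}
 \Bigl|\frac1m\sum_{j=1}^m|f(\xi^j)|^p-\|f\|_p^p\Bigr|
 \le C_p\sqrt{\frac{Kt_v}m}\,\bigl(\|f\|_p^p+K^{p/2-1}\|f\|_2^p\bigr).
\end{equation}
Moreover, $K^{p/2-1}\|f\|_2^p\le C\|f\|_p^p$ if $v\le N/2$. Consequently, if $p=2$ or $v\le N/2$, then \eqref{disc} holds for every $0<\epsilon<1$ and every
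\[
 m\ge C_pK\epsilon^{-2}v\log(eN/v).
\]
\end{Theorem}

The same basis also serves every exponent larger than two.

\begin{Theorem}\label{T2}
Let $q>2$. Without changing the basis, the sequence in Theorem~\ref{T1} can be chosen so that, in addition, \eqref{disc} holds with $p=q$ for all $1\le v\le N$, $0<\epsilon<1$, and
\[
 m\ge C(q,K,\epsilon)\bigl(v\log(eN/v)\bigr)^{q/2}.
\]
\end{Theorem}

Most earlier work concerns $v=N$, where the basis plays no role. For $p=2$, Limonova and Temlyakov \cite{LT} obtained $m\le CKN$, with other constants in \eqref{disc}, from the theorem of Marcus, Spielman, and Srivastava \cite{MSS}. Under \eqref{Nik}, Dai and Kosov proved \eqref{disc} on all of $X_N$ with
\begin{equation}\label{DK}
 m\le C(p,\epsilon)(KN)^{\max\{1,p/2\}};
\end{equation}
see \cite[Theorem~1.1]{DK1} for $p\le2$ and \cite[Theorem~1.1]{DK2} for $p>2$. Weighted results of the same order in $N$ appear in \cite{RR,DK3,PT}. For sparse combinations of a prescribed uniformly bounded system, the general bounds contain additional logarithmic factors; see \cite{BIK,DKM}.

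If weights are allowed, the assumption \eqref{Nik} can be dropped. Point values then refer to fixed representatives of a basis.

\begin{Corollary}\label{C1}
Let $0<p<\infty$, and let $X_N$ be any real $N$-dimensional subspace of $L_p(\mu)$. There are a probability density $w$, a basis $\cD_N$ of $X_N$ orthonormal in $L_2(w^{1-2/p}d\mu)$, and a sequence $(\xi^j)$ such that \eqref{disc} holds with weights $1/(mw(\xi^j))$ in place of $1/m$ whenever $m\ge C(p,\epsilon)t_v^{\max\{1,p/2\}}$. Here $v\le N$ if $p\ge2$, and $v\le N/2$ if $p<2$. For $p\le2$ one can take $C(p,\epsilon)=C_p\epsilon^{-2}$.
\end{Corollary}

One might expect that $Cv^{\max\{1,p/2\}}\log(eN/v)$ points always suffice. This is false, and the answer changes near $v=N^{2/p}$. Let $m_p(N,v)$ be the least $m$ such that every $X_N$ satisfying \eqref{Nik} with $K=3$ admits an orthonormal basis, points $\xi^j$, and weights $\lambda_j\ge0$ with
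\begin{equation}\label{weighted}
 \frac12\|f\|_p^p\le\sum_{j=1}^m\lambda_j|f(\xi^j)|^p\le\frac32\|f\|_p^p,\qquad f\in\Sigma_v(\cD_N).
\end{equation}
In this definition the basis may depend on $p$ and $v$.

\begin{Theorem}\label{T3}
Let $2\le v\le N$ and $\delta>0$. With constants depending only on $p$ and $\delta$,
\[
 m_p(N,v)\asymp
 \begin{cases}
 v\log(eN/v),&0<p\le2,\\
 v^{p/2}\log(eN/v),&p>2,\quad v\le N^{2/p-\delta},\\
 \bigl(v\log(eN/v)\bigr)^{p/2},&p>2,\quad v\ge N^{2/p+\delta}.
 \end{cases}
\]
\end{Theorem}

Three points remain open. For $p>2$ and $v=N^{2/p+o(1)}$, we show only that $m_p(N,v)$ lies between the last two expressions. For $p<2$ and $v>N/2$, our sequence is shown to satisfy only \eqref{main}, and Theorem~\ref{T3} relies on \eqref{DK} in that range. Finally, the dependence on $K$ and $\epsilon$ in Theorem~\ref{T2} is not optimized.

As in \cite{DRT}, we use a random rotation and repeated halving. However, we fix the basis first. Its sparse combinations split into a function with Gaussian tails and a short vector. We then halve with random signs that are subgaussian, which controls the first part, and that always balance certain cosine sums, which controls the second.

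Section~\ref{S2} constructs these signs. Section~\ref{S3} proves Theorems~\ref{T1} and~\ref{T2} and Corollary~\ref{C1}. Section~\ref{S4} proves Theorem~\ref{T3}.

\section{A selection theorem for cosine sums}\label{S2}

We write $|\cdot|$ for the Euclidean norm, $\gamma$ for a standard Gaussian vector, and $\TV$ for the total variation distance. Put $\psi(t):=1-\cos t$. A random vector $\sigma$ is called subgaussian if $\EE e^{\langle a,\sigma\rangle}\le e^{C|a|^2}$ for all $a$. In that case Talagrand's comparison theorem \cite[Section~8.6]{V} gives, for every bounded set $T$ and $t\ge1$,
\begin{equation}\label{Tal}
 \sup_{a\in T}|\langle a,\sigma\rangle|\le C\Bigl(\EE\sup_{a\in T}|\langle a,\gamma\rangle|+\sqrt t\sup_{a\in T}|a|\Bigr)
\end{equation}
with probability at least $1-2e^{-t}$.

In this section $u_1,\ldots,u_n\in\RR^N$ satisfy $|u_i|\le1$, and $h_i:=\langle h,u_i\rangle$ for $h\in\RR^N$.

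\begin{Proposition}\label{signs}
Let $n$ be even, $q>2$, $L\ge1$, and $\|\sum_iu_iu_i^\T\|\le L$. There is a symmetric random vector $\sigma\in\{-1,1\}^n$, subgaussian with an absolute constant, such that every realization satisfies $\sum_i\sigma_i=0$ and, for all $h\in\RR^N$,
\begin{align}
 \Bigl|\sum_i\sigma_i\psi(h_i)\Bigr|&\le C\sqrt L\,|h|^2,\label{cos}\\
 \Bigl|\sum_i\sigma_i|h_i|^q\Bigr|&\le C_q|h|^{q\alpha}\Bigl(|h|^q+\sum_i|h_i|^q\Bigr)^{1-\alpha}.\label{qth}
\end{align}
Here $C$ is absolute and $\alpha=\alpha(q)\in(0,1)$.
\end{Proposition}

Letting $h\to0$ in \eqref{cos} gives the Kadison--Singer estimate of \cite{MSS}, up to a constant:
\begin{equation}\label{KS}
 \Bigl\|\sum_i\sigma_iu_iu_i^\T\Bigr\|\le C\sqrt L.
\end{equation}
Akbas and Sra \cite{AS} gave an earlier proof of \eqref{KS} that avoids interlacing polynomials and allows side constraints.

\subsection{Preliminary lemmas}

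The first lemma is due to Karingula and Lovett \cite{KL}, following Guo, Fang, and Lu \cite{GFL}. We give their argument in a form that does not require finite support.

\begin{Lemma}\label{KL}
Let $X$ be an integrable random vector with values in a closed convex set $\cC\subset\RR^d$. If $\TV(X,X+6w_j)\le1/3$ for $1\le j\le r$, then $\EE X+\sum_j\pm w_j\in\cC$ for some choice of signs.
\end{Lemma}

\begin{proof}
We use induction on $r$, for all $d$ at once. The case $r=0$ is clear. Let $P_\pm$ be the law of $X\pm3w_r$. Define a probability measure $P'$ on $\RR^d\times\{0,1\}$ by placing $\frac12(P_+\vee P_-)$ on level $0$ and $\frac12(P_+\wedge P_-)$ on level $1$. Its mean is $(\EE X,\beta)$ with $\beta\ge1/3$. Since
\[
 |a\vee b-a'\vee b'|+|a\wedge b-a'\wedge b'|\le|a-a'|+|b-b'|,
\]
$P'$ satisfies the hypothesis for the vectors $(w_j,0)$, $j<r$. It is concentrated on the closed convex set of pairs $(y,s)$, $0\le s\le1$, for which there is $\tau$ with $|\tau|\le3(1-s)$ and $y+(\tau\pm3s)w_r\in\cC$ for both signs. By induction, this set contains a point $(y,\beta)$ with $y=\EE X+\sum_{j<r}\pm w_j$. The interval $[\tau-3\beta,\tau+3\beta]\subset[-3,3]$ has length at least $2$, so it contains $1$ or $-1$.
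\end{proof}

We apply this lemma to a random field recentered at its maximizer. The identity for $\EE\Gamma$ below is known in the physics of random media as statistical tilt symmetry \cite{SVBO}.

\begin{Lemma}\label{field}
For each $\lambda>0$ there is a random vector $X\in[-1,1]^n$ such that
\begin{enumerate}
\item[\rm(a)] $\sum_iX_i\psi(h_i)\ge-\lambda|h|^2/2$ for all $h\in\RR^N$;
\item[\rm(b)] $\TV(X,X+\delta e_i)\le3\delta$ for all $i$ and $0<\delta\le1$;
\item[\rm(c)] $|\EE X_i|\le4/\lambda$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\omega(t)=(\cos t,\sin t)$. For $z\in(\RR^2)^n$, put
\[
 \Psi(z):=\max_{y\in\RR^N}\Bigl(\sum_i\langle z_i,\omega(y_i)\rangle-\frac\lambda2|y|^2\Bigr),\qquad y_i=\langle y,u_i\rangle.
\]
This function is convex. At each point of differentiability, $\nabla_i\Psi(z)=\omega(y_i^*)$ for every maximizer $y^*$. Let the $z_i$ be independent and uniform in the unit disc, and set
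\[
 X_i:=\langle z_i,\nabla_i\Psi(z)\rangle=\langle z_i,\omega(y^*_i)\rangle.
\]
Since $\omega(t+s)+\omega(t-s)=2\omega(t)\cos s$, comparing the value at $y^*$ with the average of the values at $y^*\pm h$ gives (a).

To prove (b), let $z'$ be obtained from $z$ by replacing $z_i$ with $z_i+\delta\nabla_i\Psi(z)$. With the other coordinates fixed, this map does not decrease distances, by convexity of $\Psi$. Hence the preimage of a set has no larger area than the set. Thus $z'$ has density at most $\pi^{-n}$, and $|z_i'|\le1+\delta$. It follows that $\TV(z,z')\le(1+\delta)^2-1\le3\delta$. The term added to the objective is $\delta\cos(y_i-y_i^*)$, so $y^*$ is still a maximizer. Since $\Psi$ is almost surely differentiable at $z'$, we get $X(z')=X(z)+\delta e_i$ almost surely. This proves (b).

For (c), let $H(y)$ be the objective without its $i$th term. Consider the convex function $\Gamma(a):=\max_y(H(y)+ay_i)$, which is independent of $z_i$. The law of the field $\sum_{j\ne i}\langle z_j,\omega(y_j)\rangle$ is invariant under translations of $y$. Completing the square therefore gives
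\[
 \EE\Gamma(a)=\EE\Gamma(0)+\frac{a^2|u_i|^2}{2\lambda},\qquad\text{and hence}\qquad\EE\Gamma'_\pm(a)=\frac{a|u_i|^2}\lambda.
\]
Let $y^a$ attain $\Gamma(a)$, so that $y_i^a\in[\Gamma_-'(a),\Gamma_+'(a)]$. Adding the optimality inequalities for $y^*$ and $y^a$, we obtain
\[
 a(y_i^*-y_i^a)\le\langle z_i,\omega(y_i^*)-\omega(y_i^a)\rangle\le|y_i^*-y_i^a|.
\]
Taking $a=\pm2$ yields $\Gamma_-'(-2)\le y_i^*\le\Gamma_+'(2)$. Thus $X_i$ differs from the mean-zero variable $\langle z_i,\omega(\Gamma_+'(2))\rangle$ by at most $\Gamma_+'(2)-\Gamma_-'(-2)$, whose mean is at most $4/\lambda$.
\end{proof}

The next result is needed only for \eqref{qth}, and hence only for exponents larger than two.

\begin{Lemma}[{\cite[Lemma~3.3 and Section~3.2]{DK2}}]\label{DKlemma}
Let $q>2$ and $\Lambda\ge2$. There are an at most countable set $\cV_\Lambda\subset\RR^n\setminus\{0\}$ and weights $w_\Lambda(V)\in(0,1]$, with $\sum_{V:V(i)\ne0}w_\Lambda(V)\le1$ for each $i$, having the following property. If $x\in[-1,1]^n$ and
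\[
 |\langle x,V\rangle|\le2|V|\sqrt{\log(32\Lambda/w_\Lambda(V))},\qquad V\in\cV_\Lambda,
\]
then $|\sum_ix_i|h_i|^q|\le C_q\Lambda^{1-\alpha}$ whenever $|h|\le1$ and $\sum_i|h_i|^q\le\Lambda$. Here $\alpha=\alpha(q)\in(0,1)$.
\end{Lemma}

The deduction in \cite[Section~3.2]{DK2} is written for sign vectors. It uses only $|x_i|\le1$ and a weaker form of the displayed inequalities.

\subsection{Proof of Proposition \ref{signs}}

Let $\cV$ be the disjoint union of the sets $\cV_\Lambda$, $\Lambda=2,4,8,\ldots$, with weights $w=w_\Lambda/\Lambda$. Then $\sum_{V(i)\ne0}w(V)\le1$ for each $i$. Put
\[
 \tau_V:=1+\sqrt{2\log(200/w(V))},\qquad
 \cC_0:=\{x:|\langle x,V\rangle|\le\tau_V|V|\text{ for all }V\in\cV\}.
\]
By the Khatri--\v Sid\'ak inequality, a symmetric slab and a symmetric convex set are positively correlated under Gaussian measure. Hence $\PP(\gamma\in\cC_0)>0$. Moreover, if $Z$ is $\gamma$ conditioned on $\cC_0$, then $|\langle Z,a\rangle|$ is stochastically dominated by $|\langle\gamma,a\rangle|$ for every $a$. For $0<\delta\le1$, comparing densities gives
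\begin{align*}
 \TV(Z,Z+\delta e_i)&\le\PP(Z+\delta e_i\notin\cC_0)+\EE\bigl(1-e^{-\delta Z_i-\delta^2/2}\bigr)_+\\
 &\le\sum_{V(i)\ne0}2e^{-(\tau_V-1)^2/2}+2\delta\le0.01+2\delta.
\end{align*}
Let $\cC_1$ be any symmetric closed convex set of Gaussian measure at least $0.99$, and let $Z'$ be $\gamma$ conditioned on $\cC_1$. Then $\TV(Z',Z'+\delta e_i)\le0.02+\delta$.

Take $X,X'$ as in Lemma~\ref{field} with $\lambda=\sqrt L$, and let $X,X',Z,Z'$ be independent. We apply Lemma~\ref{KL} to $(X,X',Z,Z')$ and
\[
 w_j=\tfrac1{600}(d_j,-d_j,d_j,d_j),\qquad d_j=e_{2j-1}-e_{2j},\quad j\le n/2.
\]
With $\delta=0.01$, the distances in that lemma are at most $2(0.03+9\delta)<1/3$. We obtain signs with $\sum_i\sigma_i=0$ such that $\sigma/600\in\cC_0\cap\cC_1$ and both vectors $\EE X\pm\sigma/600$ satisfy (a). By (c),
\[
 \frac1{600}\Bigl|\sum_i\sigma_i\psi(h_i)\Bigr|\le\frac\lambda2|h|^2+\frac4\lambda\sum_i\psi(h_i)\le\frac52\sqrt L\,|h|^2.
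\]
This is \eqref{cos}. Applying Lemma~\ref{DKlemma} to $\sigma/C$ and $h/|h|$, with a dyadic $\Lambda\asymp1+\sum_i|h_i|^q/|h|^q$, gives \eqref{qth}.

It remains to randomize the signs, for which we use the minimax argument of \cite{DGLN}. Let $\mathcal X$ be the finite symmetric set of sign vectors with zero sum that satisfy \eqref{cos} and \eqref{qth}. The even convex functions $F_a(x)=e^{-|a|^2/2}\cosh\langle a,x\rangle$ have Gaussian mean one. If $F$ is a convex combination of them, then taking $\cC_1=\{F\le100\}$ gives $\sigma\in\mathcal X$ with $F(\sigma/600)\le100$. By the minimax theorem and compactness, there is a distribution on $\mathcal X$ such that $\EE F_a(\sigma/600)\le100$ for all $a$. We may take it symmetric. Its one-dimensional marginals have mean zero and Gaussian tails, so it is subgaussian.\qed

\section{Universal discretization along one sequence}\label{S3}

Let $\Phi(x)\in\RR^N$ be the vector of values of some orthonormal basis of $X_N$, and put $u=\Phi/\sqrt{KN}$. Then
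\[
 |u|\le1,\qquad\int uu^\T d\mu=\frac{I_N}{KN},\qquad\int|u|^2d\mu=\frac1K.
\]
We identify $f\in\RR^N$ with the function $\langle f,u(\cdot)\rangle\in X_N$. Thus $|f|=\sqrt N$ means $\|f\|_2^2=1/K$. We also put $\bar u=u/|u|$ and $d\nu=K|u|^2d\mu$, so that $\nu$ is a probability measure and $\int\bar u\bar u^\T d\nu=I_N/N$. Throughout this section $q>2$ is fixed.

\subsection{Preliminary lemmas}

\begin{Lemma}\label{basis}
There is an orthonormal basis $\cD_N$ such that the sets $S_v:=\{f\in\Sigma_v(\cD_N):|f|=\sqrt N\}$ have the following properties.
\begin{enumerate}
\item[\rm(a)] For each $v$ there is a set $\cG_v$ of at most $e^{3t_v}$ vectors $g$, with $|g|=\sqrt N$ and $\int(e^{g^2/4}-1)\,d\mu\le1/K$, such that every $f\in S_v$ can be written as
\[
 f=g+h,\qquad g\in\cG_v,\quad|h|^2\le Ct_v.
\]
\item[\rm(b)] If $v\le N/2$, $f\in S_v$, and $0<p\le2$, then $\|f\|_p^p\ge c/K$.
\end{enumerate}
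\end{Lemma}

\begin{proof}
Apply a Haar distributed rotation to the initial basis. We show that each property fails with probability at most $1/4$. Let $y$ be uniform on the sphere of radius $\sqrt N$.

The even moments of $y(x)$ do not exceed those of $\langle\gamma,u(x)\rangle$, so
\[
 \EE e^{y(x)^2/4}-1\le(1-|u(x)|^2/2)^{-1/2}-1\le|u(x)|^2/2.
\]
Hence the vectors satisfying the integral bound in (a) occupy at least half of the sphere. By spherical concentration, the distance from $y$ to this set exceeds $r$ with probability at most $2e^{-cr^2}$. The $v$-sparse vectors of length $\sqrt N$ have a $\sqrt v$-net of size at most $\binom Nv(3\sqrt{N/v})^v\le e^{3t_v}$. Taking $r^2=Ct_v$ and a union bound over these nets and over $v$ proves (a).

For (b) we use the volume ratio argument of Kashin and Szarek. Put $\|f\|_*=\int|\langle f,\bar u\rangle|\,d\nu\le|f|/\sqrt N$. The geometric Brascamp--Lieb inequality \cite{Ball,Barthe} gives $\int_{\RR^N}e^{-N\|f\|_*}df\le2^N$. Hence the unit ball of $\|\cdot\|_*$ has volume at most $(2e)^N$. The Euclidean ball of radius $\sqrt N$ has volume at least $2^N$, so $\PP(\|y\|_*\le2\eta)\le(2e\eta)^N$.

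The $\lfloor N/2\rfloor$-sparse vectors of length $\sqrt N$ have an $\eta\sqrt N$-net of size at most $2^N(3/\eta)^{N/2}$. Thus, for a small absolute $\eta$, with probability at least $3/4$ we have $\|f\|_*\ge\eta$ on $S_{\lfloor N/2\rfloor}$. Since $\int\langle f,\bar u\rangle^2d\nu=1$, the Paley--Zygmund inequality gives $\nu\{|\langle f,\bar u\rangle|\ge\eta/2\}\ge\eta^2/4$. Using $|u|^p\ge|u|^2$, we conclude that
\[
 K\|f\|_p^p\ge\int|\langle f,\bar u\rangle|^pd\nu\ge\eta^4/16.\qedhere
\]
\end{proof}

We fix this basis, which does not depend on $q$. Consider a list of $2^J$ points whose empirical measure $\mu_0$ satisfies
\begin{equation}\label{root}
 \Bigl\|\int uu^\T d\mu_0\Bigr\|\le\frac2{KN},\qquad
 \int(e^{g^2/4}-1)\,d\mu_0\le\frac2K\quad\Bigl(g\in\bigcup_v\cG_v\Bigr).
\end{equation}
A subscript $i$ denotes evaluation at the $i$th point. We split the index set recursively into \emph{cells}. Given a cell $I$, draw signs from Proposition~\ref{signs} with
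\[
 L=L(I):=\max\Bigl\{1,\Bigl\|\sum_{i\in I}u_iu_i^\T\Bigr\|\Bigr\},
\]
and let the positive and negative signs define its left and right halves. This produces a random binary tree. Probability statements below refer to the cell at a fixed position of the tree.

\begin{Lemma}\label{tree}
Every cell $I$ of size $n$ satisfies $L(I)\le C(1+n/(KN))$. For every function $R\ge0$ and every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{tail}
 \sum_{i\in I}R_i\le C\Bigl(t+n\int(e^R-1)\,d\mu_0\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
Let $I^+$ be the parent of $I$. By \eqref{KS}, $\sqrt{L(I)}\le\sqrt{L(I^+)/2}+C$. Iteration proves the first assertion.

Choose $C_1\ge1$ with $\EE e^{\langle b,\sigma\rangle/2}\le e^{C_1|b|^2}$, and put $c_1=1/(8C_1)$. For $a\ge0$, let $b=\min\{a,c_1\}$ and $U(a)=a-b/2+C_1b^2$. Since $\frac{1\pm\sigma_i}2a\le a-b/2\pm\sigma_ib/2$,
\[
 \EE\Bigl[\exp\sum_{i\in I}R_i\Bigm|I^+\Bigr]\le\exp\sum_{i\in I^+}U(R_i).
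\]
For $a\le c_1$ we have $U(a)=\frac a2(1+2C_1a)\le5a/8$. The iterates of $U$ then satisfy
\[
 2^rU^r(a)\le a\prod_{j\ge0}\bigl(1+\tfrac14(5/8)^j\bigr)\le2a.
\]
For $a>c_1$ we have $U(a)=a-3c_1/8$, so at most $8a/(3c_1)$ iterations lead to $[0,c_1]$. In all cases, $2^rU^r(a)\le2a\,2^{8a/(3c_1)}\le e^{C_2a}-1$. Iterating up to the root gives
\[
 \EE\exp\sum_{i\in I}R_i\le\exp\Bigl(n\int(e^{C_2R}-1)\,d\mu_0\Bigr).
\]
Apply this to $R/C_2$ and use Markov's inequality.
\end{proof}

\subsection{Estimates for one halving}

In the next two lemmas, $I$ is a cell of size $n\ge2$, $\sigma$ is the vector of signs that splits it, and $k\ge t_v$. Unless indicated otherwise, sums run over $i\in I$.

\begin{Lemma}\label{low}
If $n\ge Kk$, then with probability at least $1-Ce^{-k}$,
\[
 \Bigl|\sum\sigma_i|f_i|^p\Bigr|\le C\sqrt{\frac{Kk}{pn}}\sum\Bigl(|f_i|^p+\frac1K\Bigr),
 \qquad f\in S_v,\quad0<p\le2.
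\]
\end{Lemma}

\begin{proof}
Put $\rho=n/K\ge k$ and $\tau=\sqrt{\rho/k}$. Each of the first three steps discards an event of probability at most $Ce^{-k}$.

\medskip\noindent{\bf Step 1. The functions $g$ on the cell.}
For $g\in\cG_v$, put $H=g^2+g^6$ and $R=\frac18\min\{H/\tau,g^2\}$. Then $e^R-1\le Re^R\le C\tau^{-1}(e^{g^2/4}-1)$. By \eqref{root} and \eqref{tail} with $t=4k$, we have $\sum R_i\le C\sqrt{k\rho}$ for all $g\in\cG_v$. With $I_g:=\{i\in I:H_i\le\tau g_i^2\}$, this gives
\begin{equation}\label{gbounds}
 \sum_{i\in I_g}(g_i^2+g_i^4+g_i^6)\le C\rho,\qquad\sum_{i\in I\setminus I_g}g_i^2\le C\sqrt{k\rho}.
\end{equation}
For $f=g+h$ as in Lemma~\ref{basis}, Lemma~\ref{tree} gives $\sum h_i^2\le Ct_v(1+\rho/N)\le C\rho$. Hence
\begin{equation}\label{fl2}
 \sum g_i^2\le C\rho,\qquad\sum f_i^2\le C\rho\qquad(g\in\cG_v,\ f\in S_v).
\end{equation}
From now on we condition on $I$.

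\medskip\noindent{\bf Step 2. Low frequencies.}
We show that
\begin{equation}\label{lowfreq}
 \Bigl|\sum\sigma_i\psi(sf_i)\Bigr|\le Cs^2\sqrt{k\rho},\qquad0<s\le1,\quad f\in S_v.
\end{equation}
Put $\delta=\sqrt{t_v/N}\le1$. Taylor's formula gives
\begin{equation}\label{Taylor}
 \psi(sf)=\Bigl[\psi(sh)+\frac{\psi(s(h+\delta g))-\psi(sh)}\delta\Bigr]
 +s^2\int_0^1\chi(r)\,g^2\cos(srg+sh)\,dr,
\end{equation}
where $\chi(r)=1-r-(1-r/\delta)_+\in[0,1]$.

Both $h$ and $h+\delta g$ have length at most $C\sqrt{t_v}$. If $\rho\ge N$, then $L(I)\le C\rho/N$, and \eqref{cos} bounds the signed sum of the bracket by
\[
 C\delta^{-1}\sqrt{\rho/N}\,s^2t_v=Cs^2\sqrt{t_v\rho}.
\]
If $\rho<N$, then $\sum h_i^2\le Ct_v$. The bracket is at most $s^2(h^2+|gh|+\delta g^2)$ in absolute value, and \eqref{fl2} gives the same bound.

In the last term of \eqref{Taylor}, the indices outside $I_g$ contribute at most $Cs^2\sqrt{k\rho}$. For the others, consider
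\[
 T_g:=\bigl\{(g_i^2\cos(rg_i+y_i))_{i\in I_g}:\ 0\le r\le1,\ y\in\RR^N,\ |y|^2\le Ct_v\bigr\}.
\]
By \eqref{gbounds}, this set has radius at most $C\sqrt\rho$. The Gaussian contraction principle and $|u_i|\le1$ give
\[
 \EE\sup_{a\in T_g}|\langle a,\gamma\rangle|
 \le C\sqrt\rho+C\,\EE\Bigl|\sum_{i\in I_g}\gamma_ig_i^3\Bigr|+C\sqrt{t_v}\,\EE\Bigl|\sum_{i\in I_g}\gamma_ig_i^2u_i\Bigr|
 \le C\sqrt{t_v\rho}.
\]
Now \eqref{Tal} with $t=4k$ and a union bound over $\cG_v$ prove \eqref{lowfreq}.

\medskip\noindent{\bf Step 3. High frequencies.}
For integers $j\ge1$ and $l\ge0$, let $T_{j,l}$ consist of the vectors $(\psi(sf_i))_{i\in I}$ with $f\in S_v$, $0\le s\le2^j$, and $\sum\psi(sf_i)\le2^l\rho$. By \eqref{fl2}, only $l\le2j+C$ is needed. The radius of $T_{j,l}$ is at most $r_l=\sqrt{2^{l+1}\rho}$.

The vectors $(sf_i)$ lie in $\binom Nv$ Euclidean balls of dimension at most $v$ and radius $C2^j\sqrt\rho$. Since $\psi$ is $1$-Lipschitz, $T_{j,l}$ has an $\eta r_l$-net of size at most $e^{t_v}(C2^j/\eta)^v$ for $0<\eta\le1$. Dudley's inequality bounds the Gaussian mean in \eqref{Tal} by $Cr_l\sqrt{jt_v}$. Using \eqref{Tal} with $t=k+j$ and summing the probabilities over $j$ and $l$, we obtain
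\begin{equation}\label{highfreq}
 \Bigl|\sum\sigma_i\psi(sf_i)\Bigr|\le C\sqrt{k\log(es)}\,\Bigl(\rho+\sum\psi(sf_i)\Bigr)^{1/2},\qquad s\ge1,\quad f\in S_v.
\end{equation}

\medskip\noindent{\bf Step 4. Integration.}
For $0<p<2$ we have $|t|^p=c_p\int_0^\infty\psi(st)s^{-1-p}ds$, with $c_p\le Cp(2-p)$. Integrate \eqref{lowfreq} and \eqref{highfreq}, applying the Cauchy--Schwarz inequality to the latter. Since $c_p\int_1^\infty\log(es)s^{-1-p}ds\le C/p$, this gives
\[
 \Bigl|\sum\sigma_i|f_i|^p\Bigr|\le C\sqrt{\frac kp}\Bigl(\rho+\sum|f_i|^p\Bigr)^{1/2}
 \le C\sqrt{\frac k{p\rho}}\Bigl(\rho+\sum|f_i|^p\Bigr).
\]
The case $p=2$ follows by continuity.
\end{proof}

\begin{Lemma}\label{high}
There is $\theta(q)\in(0,1/2]$ such that, if $n\ge k^{q/2}$, then with probability at least $1-Ce^{-k}$,
\[
 \Bigl|\sum\sigma_i|f_i|^q\Bigr|\le C_q\Bigl(\frac{k^{q/2}}n\Bigr)^{\theta(q)}\sum(|f_i|^q+1),\qquad f\in S_v.
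\]
\end{Lemma}

\begin{proof}
Put $\eta=k^{q/2}/n\in[1/n,1]$ and $A=n+\sum|f_i|^q$. If $t_v/N\ge\eta^{1/q}$, then $|f|^q=N^{q/2}\le\sqrt\eta\,n$, and \eqref{qth} gives the bound $C_q\eta^{\alpha/2}A$. We may therefore assume that $t_v/N<\eta^{1/q}$. For $f=g+h$, Lemma~\ref{tree} then gives $\sum h_i^2\le C\eta^{1/q}n$. With $\tau:=\eta^{-1/(2q^3)}$, it follows that
\begin{equation}\label{hl1}
 \sum|h_i|\le C\tau^{-q^2}n.
\end{equation}

By the symmetry of the signs, each index belongs to $I$ with probability $n2^{-J}$. Put $D=16k+4\log n$. By \eqref{root}, outside an event of probability at most $3ne^{3k-D/4}=3e^{-k}$, we have $g_i^2\le D$ for all $i\in I$ and $g\in\cG_v$. Note that $D^{q/2}\le C_q\sqrt\eta\,n\le C_qn/\tau$.

Put $W=|g|^q\min\{1,|g|/\tau\}$ and $R=\frac18\min\{g^2,D^{1-q/2}W\}$. Then $8R=D^{1-q/2}W$ wherever $g^2\le D$, and
\[
 e^R-1\le D^{1-q/2}\tau^{-1}|g|^{q+1}e^{g^2/8}.
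\]
By \eqref{tail} with $t=4k$, we get $\sum W_i\le C_q(kD^{q/2-1}+n/\tau)\le C_qn/\tau$ for all $g\in\cG_v$. Write $g'=g\mathbf 1_{\{|g|\le\tau\}}$. We conclude that
\[
 \sum|g_i-g_i'|^q\le C_qn/\tau,\qquad\sum|g_i'|^{q+1}\le C_qn,\qquad\text{and hence}\qquad\sum|h_i|^q\le C_qA.
\]

By H\"older's inequality, $\sum\bigl||f_i|^q-|g_i'+h_i|^q\bigr|\le C_q\tau^{-1/q}A$. Next, $|h|+|h|^{q-1}\le2\tau^{q(q-2)}|h|+\tau^{-q}|h|^q$ pointwise, so \eqref{hl1} gives
\[
 \sum\bigl||g_i'+h_i|^q-|g_i'|^q-|h_i|^q\bigr|\le C_q\tau^{q-1}\sum(|h_i|+|h_i|^{q-1})\le C_qA/\tau.
\]
By \eqref{qth}, $|\sum\sigma_i|h_i|^q|\le C_q\eta^\alpha A$. Finally, since $\sigma$ is subgaussian, with probability at least $1-2e^{-k}$ we have
\[
 \Bigl|\sum\sigma_i|g_i'|^q\Bigr|\le C\tau^q\sqrt{kn}\le Cn/\tau,\qquad g\in\cG_v.
\]
The lemma follows with $\theta(q)=\min\{\alpha/2,1/(2q^4)\}$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

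We treat $p\in(0,2]$ and $p=q$ together, and constants may now depend on $p$. Put $\beta=\max\{1,p/2\}$ and $B=Kt_v^\beta$. For $f\in S_v$, set
\[
 F=|f|^p+1/K,\quad\theta=1/2\quad(p\le2);\qquad F=|f|^q+1,\quad\theta=\theta(q)\quad(p=q).
\]
Let $l_0$ be the least integer with $2^{l_0}\ge Ke^N$, so that $B\le C2^{l_0}$. The sequence will consist of consecutive blocks of lengths $2^l$, $l\ge l_0$.

\medskip\noindent{\bf Step 1. Construction of a block.}
Fix $l\ge l_0$. We use the law of large numbers and the Vapnik--Chervonenkis theorem for the sets $\{|f|>t\}$. They give a list of $2^J$ points, $J\ge l$, that satisfies \eqref{root} and
\begin{equation}\label{approx}
 \Bigl|\int|f|^pd\mu_0-\int|f|^pd\mu\Bigr|\le\frac{2^{-l}}K,\qquad|f|=\sqrt N,\quad0<p\le q.
\end{equation}
Build the random tree on this list. If $I$ is the $i$th cell of size $n=2^j$ from the left, put
\[
 \kappa_I:=A\Bigl(1+\log i+\frac{\log(1+|j-l|)}{\log(eN)}\Bigr).
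\]
Apply Lemmas~\ref{low} and~\ref{high} with $k=\kappa_It_v$ whenever their hypotheses hold. The total probability of failure is at most
\[
 CN(eN)^{-A}\sum_{i,j}i^{-A}(1+|j-l|)^{-A}<1
\]
for a large absolute constant $A$. Fix a tree for which no failure occurs. Then, for all cells and all $v$, $p$, and $f\in S_v$,
\begin{equation}\label{step}
 \Bigl|\sum_I\sigma F\Bigr|\le\min\Bigl\{1,\,C\Bigl(\frac{\kappa_I^\beta B}n\Bigr)^\theta\Bigr\}\sum_IF.
\end{equation}
Indeed, the signs have zero sum, and the inequality is trivial when the hypothesis of the relevant lemma fails. The block consists of the first $2^l$ leaves, in their order.

\medskip\noindent{\bf Step 2. The error on a cell.}
Let $I$ have size $n\ge B/C$, and put $a=\kappa_I^\beta B/n$. Its $r$th ancestor has parameter at most $(1+r)\kappa_I$. By \eqref{step}, the average of $F$ over $I$ equals $\prod_{r\ge1}(1+\epsilon_r)\int F\,d\mu_0$, where $|\epsilon_r|\le\min\{1,C(a2^{-r/2})^\theta\}$. This product differs from $1$ by at most $Ca^\theta$ if $a\le1$, and by at most $Ca^2$ if $a>1$. Hence
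\begin{equation}\label{cell}
 \Bigl|\sum_IF-n\int F\,d\mu_0\Bigr|\le C\kappa_I^{2\beta}n^{1-\theta}B^\theta\int F\,d\mu_0.
\end{equation}

\medskip\noindent{\bf Step 3. Initial segments.}
Let $m\ge B$. Suppose that the first $m$ terms of the sequence include exactly $m'\ge1$ terms of block $l$, and put $M=\min\{m,2^l\}$. We have $2^l\le2m$ if $l>l_0$, and $2^{l_0}\le2e^Nm$. Thus
\[
 m'\le M,\qquad M\ge B/C,\qquad2^l\le2e^NM.
\]
Let $n_0$ be the largest power of two not exceeding $\min\{B,M\}$. The first $m'$ leaves form a union of cells of distinct sizes in $[n_0,M]$, together with part of one cell of size $n_0$. Each of these cells, of size $n$, has index $i\le2M/n$. Therefore $\kappa_I\le C\log(eM/n)$.

Sum \eqref{cell} over these cells, using $F\ge0$ for the incomplete one, and then apply \eqref{approx}. It follows that the sum of $F$ over the $m'$ points differs from $m'\int F\,d\mu$ by at most $CM^{1-\theta}B^\theta\int F\,d\mu$. Summation over the blocks gives
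\[
 \Bigl|\frac1m\sum_{j=1}^m|f(\xi^j)|^p-\|f\|_p^p\Bigr|\le C\Bigl(\frac Bm\Bigr)^\theta\int F\,d\mu,\qquad f\in S_v.
\]
On $S_v$ we have $1/K=K^{p/2-1}\|f\|_2^p$. Hence homogeneity and Lemma~\ref{basis}(b) prove Theorem~\ref{T1}. Also $1\le K^{q/2}\|f\|_q^q$ on $S_v$, which proves Theorem~\ref{T2}.\qed

\subsection{Proof of Corollary \ref{C1}}

By Lewis's theorem \cite{Lewis} (see \cite{SZ} for $p<1$), there is a probability density $w$ such that $f\mapsto w^{-1/p}f$ maps $X_N$ isometrically onto a subspace of $L_p(\{w>0\},w\,d\mu)$ satisfying \eqref{Nik} with $K=1$. Apply Theorem~\ref{T1} or Theorem~\ref{T2} to this subspace and undo the isometry.\qed

\section{The optimal number of points}\label{S4}

In this section we prove Theorem~\ref{T3}. Constants may depend on $p$ and $\delta$. By the upper bounds already available, we may assume that $N$ is large.

\subsection{Lower estimates}

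Let $\Omega$ consist of $M=\lceil N^{p+6}\rceil$ independent standard Gaussian vectors in $\RR^N$. Let $\mu$ be uniform on $\Omega$, and let $X_N$ be the space of linear functions. Standard estimates for Gaussian matrices \cite{V} show that, with probability tending to one,
\[
 N/2\le|x|^2\le2N\ \ (x\in\Omega),\qquad\Bigl\|\int xx^\T d\mu-I_N\Bigr\|\le\frac1N,\qquad
 \|f\|_{\max\{p,4\}}\le C\|f\|_2\ \ (f\in X_N).
\]
Then $\|f\|_p\asymp\|f\|_2$ on $X_N$, by H\"older's inequality. Every orthonormal basis has the form $x\mapsto Tx$, where $T$ is within $1/N$ of an orthogonal matrix. In particular, \eqref{Nik} holds with $K=3$.

Suppose that \eqref{weighted} holds. After merging weights, we may assume that the points are distinct. The matrix $A$ with rows $a_j=\lambda_j^{1/p}T\xi^j$ satisfies
\begin{equation}\label{RIP}
 c|y|\le\|Ay\|_{\ell_p}\le C|y|\qquad\text{for all $v$-sparse }y\in\RR^N.
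\end{equation}

\medskip\noindent{\bf Step 1. The bound $m\ge ct_v$.}
There are at least $e^{ct_v}$ unit vectors that are $\lfloor v/2\rfloor$-sparse and at mutual distance at least $c$. By \eqref{RIP}, their images form a separated subset of a ball in $\ell_p^m$. Comparison of volumes gives $e^{ct_v}\le C^m$. This proves the lower estimates for $p\le2$, and also for $p>2$ and bounded $v$. From now on, $p>2$ and $v$ is large.

\medskip\noindent{\bf Step 2. The bound $m\ge cv^{p/2}\log(eN/v)$.}
Put $s_j=|a_j|/\sqrt N$, so that $s_j^p\asymp\lambda_j$. Let $y$ be a sum of $v$ independent vectors, each uniform on $\{\pm e_1,\ldots,\pm e_N\}$. Then $\EE|y|^p\ge v^{p/2}$. By \eqref{RIP} and Rosenthal's inequality,
\[
 cv^{p/2}\le\EE\|Ay\|_{\ell_p}^p\le Cv^{p/2}\sum_js_j^p+\frac{Cv}N\sum_i\|Ae_i\|_{\ell_p}^p.
\]
The last term is at most $Cv$, so
\begin{equation}\label{mass}
 \sum_js_j^p\ge c.
\end{equation}

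Let $E$ be any set of at most $r:=1+\lfloor\log_5(N/v)\rfloor$ rows, and let $b_i\in\RR^E$ be the columns of the corresponding submatrix. Classify the nonzero $b_i$ by a nearest point to $b_i/\|b_i\|_{\ell_p}$ in a $1/2$-net of the unit sphere of $\ell_p^E$. There are at most $5^r$ classes. Cut them into groups of at most $v$ columns, using at most $N/v+5^r\le6N/v$ groups. Some group $G$ satisfies
\[
 \sum_{i\in G}\|b_i\|_{\ell_p}^2\ge\frac v{6N}\sum_{i=1}^N\|b_i\|_{\ell_p}^2\ge\frac v6\Bigl(\sum_{j\in E}s_j^p\Bigr)^{2/p},
\]
where the last step is Minkowski's inequality in $\ell_{p/2}$. For $y_i=\|b_i\|_{\ell_p}\mathbf1_G(i)$ we have $\|\sum_iy_ib_i\|_{\ell_p}\ge|y|^2/2$. By \eqref{RIP}, $|y|\le C$. Thus
\begin{equation}\label{rows}
 \sum_{j\in E}s_j^p\le Cv^{-p/2}.
\end{equation}
Together with \eqref{mass}, this gives $\lceil m/r\rceil\ge cv^{p/2}$, as required.

\medskip\noindent{\bf Step 3. The bound $m\ge ct_v^{p/2}$ for $v\ge N^{2/p+\delta}$.}
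By Step~2, we may assume that $N/v$ is large. Put $\eta=\min\{1/2,p\delta/4\}$, and define $\tau$ by $\PP(|\gamma_1|\ge\tau)=(v/N)^\eta$. Then
\[
 \tau\ge2,\qquad\tau^2\ge c\log(eN/v),\qquad N(v/N)^\eta\ge2v.
\]
Call $x$ \emph{flat} for an orthogonal matrix $O$ if fewer than $v$ coordinates of $Ox$ have modulus at least $\tau$. By Chernoff's inequality, a Gaussian vector is flat with probability at most $\exp(-N^{1-\eta}/8)$.

Take a $1/N$-net of the orthogonal group in the operator norm, of size at most $(3N)^{N^2}$. The probability that some element of the net has $D:=\lceil N^{1+\eta}\log^2N\rceil$ flat points in $\Omega$ is at most
\[
 (3N)^{N^2}\bigl(M\exp(-N^{1-\eta}/8)\bigr)^D\longrightarrow0.
\]
We may therefore choose $\Omega$ so that this does not happen.

The matrix $T$ is within $2/N$ of the net. Hence, for all but $D$ indices $j$, the vector $T\xi^j$ has $v$ coordinates of modulus at least $\tau/2$. For these indices, \eqref{RIP} gives $\lambda_j\le C(v\tau^2)^{-p/2}\le Ct_v^{-p/2}$. By \eqref{rows}, the remaining weights have sum at most $CDv^{-p/2}=o(1)$. Now \eqref{mass} yields $m\ge ct_v^{p/2}$.

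\subsection{Upper estimates}

The first and third upper estimates follow from Theorems~\ref{T1} and~\ref{T2}, together with \eqref{DK} when $p<2$ and $v>N/2$. It remains to treat $p>2$ and $v\le N^{2/p-\delta}$. Here we choose the points first and adapt the basis to them.

We use $u,\bar u,\nu$ from Section~\ref{S3}. Fix a small $\epsilon=\epsilon(p)>0$. Choose an $\epsilon$-net in the unit sphere of each $v$-dimensional coordinate subspace. The union of these nets has at most $e^{k/2}$ elements, where $k=4v\log N$. Put
\[
 m=\lceil Dv^{p/2}\log N\rceil,\qquad\eta=\sqrt{m/N}\le N^{-\delta/2},
\]
where $D$ is a large constant. Then $k\le m$ and $\sqrt k\le Cm^{1/p}\sqrt{\log N}$.

\medskip\noindent{\bf Step 1. Choice of the points.}
Draw $2m$ independent points from $\nu$. The projection of each vector $\bar u_j$ onto the span of its predecessors has mean square length at most $2\eta^2$. By Markov's inequality and the matrix Chernoff inequality, with positive probability at least $m$ of these projections have length at most $4\eta$, and $\|\sum_j\bar u_j\bar u_j^\T\|\le C\log N$. Keep $m$ such points. In suitable orthonormal coordinates,
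\[
 \bar u(\xi^j)=e_j+r_j,\qquad r_j\in\RR^m\subset\RR^N,\qquad|r_j|\le8\eta.
\]
The matrix $R$ with rows $r_j$ satisfies $\|R\|_{2\to\infty}\le8\eta$ and $\|R\|_{2\to2}\le C\sqrt{\log N}$. Hence $\|R\|_{2\to p}\le N^{-c}$.

\medskip\noindent{\bf Step 2. Choice of the basis.}
Let $Z$ be an $m\times N$ matrix with rows $z_j$, whose entries are independent Gaussian variables truncated at a constant level and normalized to have variance one. Put $\kappa=(\EE|\gamma_1|^p)^{1/p}$. By coupling with the untruncated variables and Khintchine's inequality, we can choose the level so that $(\EE|\langle z_j,a\rangle|^p)^{1/p}$ is within $\epsilon$ of $\kappa$ for all unit vectors $a$.

Let $P_j$ be the orthogonal projection onto the span of $z_1,\ldots,z_j$. By \cite[Theorems~4.6.1 and~6.3.2]{V}, the event
\begin{equation}\label{event}
 s_{\min}(Z)\ge\frac{\sqrt N}2,\qquad
 \Bigl||z_j-P_{j-1}z_j|-\sqrt{N-j+1}\Bigr|\le C\sqrt{\log N}\quad(j\le m)
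\end{equation}
has probability tending to one. On this event, let $Q$ be the orthogonal matrix whose first $m$ rows are the Gram--Schmidt orthonormalization of the $z_j$, and whose other rows form a uniformly random orthonormal basis of the complement. The columns of $\sqrt{KN}\,Q$ form an orthonormal basis of $X_N$.

Fix a point $a$ of the net, and write $f=\sqrt NQa=(f',f'')\in\RR^m\times\RR^{N-m}$. The estimates below hold on \eqref{event}, outside an event of probability at most $Ce^{-k}$.

\medskip\noindent{\bf Step 3. The sampled norm.}
The variables $Y_j=|\langle z_j,a\rangle|^p$ satisfy $Y_j\le Cv^{p/2-1}\langle z_j,a\rangle^2$. Hence $\EE Y_j^2\exp(cv^{1-p/2}Y_j)\le C$. Since $mv^{1-p/2}\ge Dk/4$, Bernstein's inequality gives, for large $D$,
\begin{equation}\label{Za}
 \bigl|m^{-1/p}\|Za\|_{\ell_p}-\kappa\bigr|\le2\epsilon,\qquad|Za|^2\le2m.
\end{equation}
In particular, $|P_ja|\le2|Za|/\sqrt N\le3\eta$ for all $j\le m$. Define $b,y\in\RR^m$ by
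\[
 b_j=\langle z_j,P_{j-1}a\rangle\mathbf1_{\{|P_{j-1}a|\le3\eta\}},\qquad
 y_j=\sqrt{\frac N{N-j+1}}\,\bigl(\langle z_j,a\rangle-b_j\bigr).
\]
Successive conditioning shows that $b/\eta$ is subgaussian. Therefore so are $y$ and $(y-Za)/\eta$. By \eqref{Tal},
\[
 |y|\le C\sqrt m,\qquad\|y-Za\|_{\ell_p}\le C\eta(m^{1/p}+\sqrt k),\qquad
 \|Ry\|_{\ell_p}\le C(\eta m^{1/p}+N^{-c}\sqrt k).
\]
The last two quantities are $o(m^{1/p})$. Also, \eqref{event} gives $|f'-y|\le C|y|\sqrt{(\log N)/N}=o(1)$. Since $(\langle f,\bar u(\xi^j)\rangle)_j=f'+Rf'$, we obtain from \eqref{Za}
\begin{equation}\label{sampled}
 \Bigl(\frac1m\sum_{j=1}^m\frac{|f(\xi^j)|^p}{|u(\xi^j)|^p}\Bigr)^{1/p}=\kappa+O(\epsilon).
\end{equation}

\medskip\noindent{\bf Step 4. The integral norm.}
The norm $\|\cdot\|_p$ is $N^{-1/p}$-Lipschitz on $\RR^N$, and $N^{-1/p}\sqrt k=o(1)$. Write $u=(u',u'')$. Then $\int|u'|^pd\mu\le\int|u'|^2d\mu\le\eta^2$. Hence \eqref{Tal} gives $\|y\|_p=o(1)$, and so $\|f'\|_p=o(1)$.

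Given $Z$, the vector $f''$ is uniform on a sphere of radius $(1+o(1))\sqrt{N-m}$ in $\RR^{N-m}$. By spherical concentration,
\[
 \|f\|_p=\kappa\Bigl(\int|u''|^pd\mu\Bigr)^{1/p}+o(1)=\kappa W+o(1),\qquad
 W:=\Bigl(\int|u|^pd\mu\Bigr)^{1/p}\ge K^{-1/2}.
\]

Take $\lambda_j=W^p/(m|u(\xi^j)|^p)$. By \eqref{sampled} and a union bound, there is a matrix $Q$ for which both $\|f\|_p$ and $(\sum_j\lambda_j|f(\xi^j)|^p)^{1/p}$ equal $(1+O(\epsilon))\kappa W$ at every point of the net. Both are seminorms in $a$, so the same holds for every $v$-sparse unit vector. For small $\epsilon$ this gives \eqref{weighted}. The proof of Theorem~\ref{T3} is complete.\qed

\end{document}
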